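\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sol}{\blacksquare}
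\newcommand{\Ltimes}{\otimes^{\mathrm{L}}}
\newcommand{\ihom}{\operatorname{hom}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\Sm}{Sm}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\fib}{fib}

\title{The smashing spectrum of solid abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the idempotent algebras in the derived \(\infty\)-category of solid abelian groups, and so compute its smashing spectrum. Apart from the localizations of \(\ZZ\), they correspond to the shift-invariant open subsets of the Stone--\v{C}ech compactification of \(\{\text{primes}\}\times\NN\). In particular, the smashing spectrum of solid \(\QQ_p\)-vector spaces is not a point. It is the orbit space of the shift on \(\beta\NN\setminus\NN\), and its compact Hausdorff reflection is the Higson corona.

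We also show that liquid real or complex vector spaces have at least \(2^{2^{\aleph_0}}\) smashing localizations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Smashing spectrum and analytic geometry}

Let \(\cC\) be a stable presentably symmetric monoidal \(\infty\)-category. Its idempotent algebras, ordered by the existence of an algebra map, are the opens of a locale \(\Sm(\cC)\), the \emph{smashing spectrum}. In the rigid compactly generated case this is due to Balmer--Krause--Stevenson~\cite{BKS}. Clausen--Scholze~\cite{Complex} used the general case as a foundation for analytic geometry: their spaces consist of a category \(\cC\) of solid or liquid modules, a locale \(X\), and a map \(\Sm(\cC)\to X\). Aoki~\cite{Aoki} proved that \(\Sm\) is right adjoint to \(X\mapsto\Shv(X;\Sp)\). So \(\Sm(\cC)\) is the universal locale over which \(\cC\) can be spread out.

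This locale is known for several categories of algebraic origin. Neeman~\cite{Neeman} treated \(\D(R)\) for noetherian \(R\). Following Keller's example~\cite{Keller}, Bazzoni--\v{S}\v{t}ov\'{\i}\v{c}ek~\cite{BS} treated valuation domains. Aoki~\cite{AokiShv} treated sheaves of vector spaces. Barthel--Heard~\cite{BH} recently showed that \(\Sm(\D(R))\) need not be spatial.

In analytic geometry, one writes down enough idempotent algebras to obtain a map to the desired space \(X\). The source of that map has, to our knowledge, not been determined for solid modules over \(\ZZ\), \(\ZZ_p\) or \(\QQ_p\), or for liquid vector spaces.

\begin{question}\label{q}
What is the smashing spectrum of the base categories of analytic geometry? Is it a point over a local field, as it is over a discrete field?
\end{question}

We answer the first part for solid modules over \(\ZZ\), \(\ZZ_p\) and \(\QQ_p\). The second part has a negative answer over \(\QQ_p\), \(\mathbb{R}\) and \(\mathbb{C}\).

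\subsection{Results}

Put
\[
\Omega=\{\text{primes}\}\times\NN,\qquad \sigma(p,j)=(p,j+1).
\]
One should think of \((p,j)\) as standing for \(p\)-adic valuations of size about \(2^j\). An \emph{invariant ideal} is a nonempty collection \(\cI\) of subsets of \(\Omega\), closed under subsets and finite unions, such that \(U\in\cI\) if and only if \(\sigma U\in\cI\). By Stone duality, invariant ideals correspond to the open sets \(O\subset\beta\Omega\) with \(\sigma^{-1}O=O\). We call such open sets invariant.

For an integer \(j\), put \(\ell_j=\max(2^j-1,0)\). To \(U\subset\Omega\) we attach the solid abelian groups
\begin{equation}\label{e:T}
N_U=\bigcup_{i\geq0}\ \prod_{(p,j)\in U}p^{\ell_{j-i}}\ZZ\ \subset\ \prod_U\ZZ,
\qquad
T_U=N_U/p^{2^j}N_U,
\end{equation}
where \(p^{2^j}\) acts diagonally. For \(X\in\D(\ZZ_\sol)\), let
\[
\cI(X)=\{U\subset\Omega\mid X\otimes T_U\simeq0\}.
\]
Our main result is the following:

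\begin{Theorem}\label{main}
Every idempotent algebra in \(\D(\ZZ_\sol)\) is connective and is of exactly one of the following kinds:
\begin{enumerate}
\item the discrete ring \(\ZZ[S^{-1}]\) for a set \(S\) of primes;
\item an idempotent \(\Zhat\)-algebra.
\end{enumerate}
The assignment \(B\mapsto\cI(B)\) is an isomorphism from the poset of idempotent \(\Zhat\)-algebras to the poset of invariant ideals.

Consequently, \(\Sm(\D(\ZZ_\sol))\) is spatial. It is the locale of the topology on \(\beta\Omega\sqcup\{\eta\}\) whose open sets are the sets \(S\times\NN\) and the sets \(O\cup\{\eta\}\) with \(O\subset\beta\Omega\) open and invariant.
\end{Theorem}

Proposition~\ref{formula} gives a formula for the algebra attached to an invariant ideal.

For a space \(Y\) with a self-map \(\sigma\), write \(Y/\sigma\) for the locale of its invariant open sets. Let \(\sigma\) act on \(\NN\) by adding \(1\).

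\begin{Theorem}\label{padic}
For every prime \(p\), there are isomorphisms of locales
\[
\Sm(\D(\ZZ_{p,\sol}))\simeq\beta\NN/\sigma,
\qquad
\Sm(\D(\QQ_{p,\sol}))\simeq(\beta\NN\setminus\NN)/\sigma.
\]
All idempotent algebras in these two categories are nuclear. Hence the same formulas hold for the subcategories of nuclear modules.
\end{Theorem}

\begin{example}
A subset \(U\subset\NN\), together with the finite sets, generates an invariant ideal and hence gives an idempotent \(\QQ_p\)-algebra. This algebra differs from \(\QQ_p\) exactly when \(U\) is infinite. It is nonzero exactly when \(\NN\setminus U\) contains arbitrarily long intervals. So the set of squares gives a nontrivial example.

A nonzero translate of the set of squares contains only finitely many squares. Therefore the subfamilies of an almost disjoint family of \(2^{\aleph_0}\) infinite sets of squares generate distinct ideals, and there are exactly \(2^{2^{\aleph_0}}\) idempotent \(\QQ_p\)-algebras.
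\end{example}

\begin{remark}
These algebras cannot be seen with Banach spaces. A nonzero Banach space has \(\QQ_p\) as a retract, so it is not a module over any idempotent \(\QQ_p\)-algebra other than \(\QQ_p\). For the same reason, distinct idempotent \(\QQ_p\)-algebras stay distinct after base change to a nonzero Banach algebra.
\end{remark}

The \emph{Higson corona} \(\nu\NN\) is the Gelfand spectrum of the algebra of bounded sequences \(f\) with \(f(n+1)-f(n)\to0\), modulo null sequences; see~\cite{Roe}. Combining Theorem~\ref{padic} with the sheaves--spectrum adjunction, we get the following:

\begin{corollary}\label{higson}
For a compact Hausdorff space \(K\), the colimit-preserving symmetric monoidal functors \(\Shv(K;\Sp)\to\D(\QQ_{p,\sol})\) are classified by the continuous maps \(\nu\NN\to K\).
\end{corollary}

\begin{remark}
For a discrete field \(k\), the functor \(\Shv(-;\D(k))\) from locales to \(\D(k)\)-algebras is fully faithful~\cite{Aoki,AokiShv}. With solid \(\QQ_p\)-coefficients this fails already for maps from a point to \([-1,1]\). For instance, the sequence \(\sin\sqrt n\) defines a functor that is not a stalk functor.
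\end{remark}

The phenomenon also occurs at the archimedean place:

\begin{Theorem}\label{liquid}
Let \(K\) be \(\mathbb{R}\) or \(\mathbb{C}\), and let \(0<\alpha\leq1\). The derived \(\infty\)-category of \(\alpha\)-liquid \(K\)-vector spaces has at least \(2^{2^{\aleph_0}}\) idempotent algebras.
\end{Theorem}

This is only a lower bound. We do not determine the liquid smashing spectrum.

\begin{remark}
We borrow several ideas. Describing smashing localizations by idempotent ideals of morphisms between compact objects is due to Krause~\cite{Krause}; see also~\cite{BKS}. The group \(N_U\) is modeled on the idempotent ideals of almost ring theory~\cite{GR}, which also underlie~\cite{Keller,BS}. The support in Section~\ref{ss:supp} is a coarse form of the Ulm sequence~\cite{Kaplansky}. The rings in Section~\ref{ss:liq} are variants of Colombeau's generalized numbers~\cite{Colombeau}.
\end{remark}

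\subsection{Organization of this paper}

In Section~\ref{s:idem}, we describe idempotent algebras through morphisms to the unit. In Section~\ref{s:pointed}, we translate this description into a problem on abelian groups with a distinguished element. We prove Theorem~\ref{main} in Section~\ref{s:class}, and the remaining results in Section~\ref{s:local}.

\subsection*{Conventions}

We have \(0\in\NN\). ``Solid'' means either light solid, in which case we put \(\kappa=\aleph_1\), or \(\kappa\)-solid for a fixed uncountable strong limit cardinal \(\kappa\). The proofs cover both cases. For liquid vector spaces we use a cutoff of the second kind.

The tensor product of solid objects is the derived solid one. For abstract abelian groups, \(\otimes\) is the ordinary tensor product and \(\Ltimes\) is the derived one. We write \(A[n]\) for the \(n\)-torsion subgroup of an abelian group, and \(\Sigma\) for the shift of complexes.

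\section{Idempotent algebras and morphisms to the unit}\label{s:idem}

In this section, \(\cC\) is a stable presentably symmetric monoidal \(\infty\)-category. We first give a way to construct idempotent algebras. We then see that, under compactness assumptions, an idempotent algebra is determined by morphisms from compact objects to the unit. Rigidity is not assumed.

\subsection{Killing objects}

\begin{definition}
A morphism \(g\colon c\to\unit\) \emph{kills} an object \(X\) if \(g\otimes X\colon c\otimes X\to X\) is null. For a collection \(\cG\) of such morphisms, \(\Null(\cG)\) is the full subcategory of objects killed by all members of \(\cG\).
\end{definition}

\begin{lemma}\label{kill}
\leavevmode
\begin{enumerate}
\item \(\Null(\cG)\) is closed under shifts, retracts, sums, products, and the functors \(Y\otimes-\) and \(\ihom(Y,-)\).
\item A morphism \(g\) kills an algebra \(R\) if and only if \(c\to\unit\to R\) is null. In that case \(g\) kills every \(R\)-module.
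\item Let \(X'\to X\to X''\) be a cofiber sequence. If \(g'\) kills \(X'\) and \(g''\) kills \(X''\), then \(g'\otimes g''\) kills \(X\).
\end{enumerate}
\end{lemma}

\begin{proof}
For products and \(\ihom(Y,-)\), use that \(g\) kills \(X\) exactly when the adjoint \(X\to\ihom(c,X)\) is null. The rest of (1) is clear.

For (2), the composite \(c\to\unit\to R\) factors through \(g\otimes R\). Conversely, for a module \(X\), the morphism \(g\otimes X\) is the composite \(c\otimes X\to R\otimes X\to X\).

For (3), the morphism \(g''\otimes X\) becomes null in \(X''\), so it factors through \(X'\). Hence \(g'\otimes g''\otimes X\) factors through \(g'\otimes X'\).
\end{proof}

\begin{proposition}\label{exist}
If \(\Null(\cG)\) is closed under extensions, then it is the category of modules over a unique idempotent algebra.
\end{proposition}

\begin{proof}
By Lemma~\ref{kill}, it is closed under limits and colimits. A full subcategory of a presentable \(\infty\)-category that is closed under limits and filtered colimits is reflective~\cite{RS}. Let \(L\) be the reflection. Since \(\Null(\cG)\) is closed under \(\ihom(Y,-)\), the \(L\)-equivalences are stable under \(Y\otimes-\). Hence \(X\to L\unit\otimes X\) is an \(L\)-equivalence. Its target lies in \(\Null(\cG)\), so \(L\simeq L\unit\otimes-\).
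\end{proof}

\subsection{The compactly generated case}

\begin{proposition}\label{compact}
Suppose that \(\cC\) is compactly generated. Let \(B\) be an idempotent algebra, and let \(J\) be the collection of morphisms \(c\to\unit\) with \(c\) compact that kill \(B\).
\begin{enumerate}
\item Let \(X=\varinjlim X_\lambda\) be a filtered colimit. Suppose that for every \(g\colon c\to\unit\) in \(J\) and every \(\lambda\), the composite \(c\otimes X_\lambda\to X_\lambda\to X\) is null. Then \(X\) is a \(B\)-module. In particular, \(\Null(J)\) is the category of \(B\)-modules.
\item For \(g\in J\) and \(k\geq1\), there is \(h\in J\) such that \(g\) factors through \(h^{\otimes k}\).
\end{enumerate}
\end{proposition}

\begin{proof}
Write \(\Gamma=\fib(\unit\to B)\) as a filtered colimit of compact objects \(c_i\). Each \(c_i\to\Gamma\to\unit\) lies in \(J\).

For (1), the morphism \(\Gamma\otimes\Gamma\otimes X\to\Gamma\otimes X\) induced by \(\Gamma\to\unit\) on the first factor is an equivalence. A morphism from a compact object to its source factors through some \(c_i\otimes\Gamma\otimes X_\lambda\), and there the equivalence is null by assumption. Hence \(\Gamma\otimes X\simeq0\).

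For (2), the morphism \(g\) factors through \(\Gamma\simeq\Gamma^{\otimes k}\simeq\varinjlim_i c_i^{\otimes k}\), and its source is compact.
\end{proof}

\section{Solid groups and pointed groups}\label{s:pointed}

In Section~\ref{ss:dual}, we see that morphisms from compact solid objects to \(\ZZ\) amount to elements of abelian groups. In Section~\ref{ss:supp}, we attach a subset of \(\Omega\) to such an element and study its behavior under tensor powers.

\subsection{Duality}\label{ss:dual}

We recall the following from \cite[Lectures V and VI]{Condensed}; see~\cite{RC} for the light case.

\begin{proposition}[Clausen--Scholze]
The \(\infty\)-category \(\D(\ZZ_\sol)\) is compactly generated by the objects \(\prod_I\ZZ\) with \(|I|<\kappa\). Moreover,
\[
\prod_I\ZZ\otimes\prod_J\ZZ\simeq\prod_{I\times J}\ZZ,
\qquad
\RHom\Bigl(\prod_I\ZZ,\ZZ\Bigr)\simeq\bigoplus_I\ZZ.
\]
\end{proposition}

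Hence the internal dual \(A\mapsto A^\vee=\ihom(A,\ZZ)\) is a symmetric monoidal anti-equivalence from the bounded complexes in \(\D(\ZZ)\) with homology of cardinality less than \(\kappa\) onto the compact objects of \(\D(\ZZ_\sol)\).

For example, \(\Sigma(\ZZ/n)^\vee\simeq\ZZ/n\). The cofibers of \(\ZZ[1/p]^\vee\to\ZZ\) and \(\QQ^\vee\to\ZZ\) are \(\ZZ_p\) and \(\Zhat\). They are idempotent algebras, because \(\ZZ[1/p]\) and \(\QQ\) are idempotent in \(\D(\ZZ)\).

\begin{definition}
A \emph{pointed group} \((A,a)\) is an abelian group \(A\) of cardinality less than \(\kappa\) with an element \(a\). It defines a morphism \(g_a\colon A^\vee\to\ZZ\). We say that \((A,a)\) \emph{kills} \(X\) if \(g_a\) does.
\end{definition}

Every complex of abelian groups is equivalent to the sum of its shifted homology groups. So every morphism from a compact object to \(\ZZ\) is a split epimorphism followed by some \(g_a\), and it kills the same objects as \(g_a\).

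\begin{lemma}\label{rules}
\leavevmode
\begin{enumerate}
\item If \((A,a)\) kills \(X\) and \(f\colon A\to A'\) is a homomorphism, then \((A',f(a))\) kills \(X\).
\item The pointed group \((\QQ,1)\) kills \(X\) if and only if \(X\) is a \(\Zhat\)-module.
\item Suppose that \((A,a)\) kills an idempotent algebra \(B\), and let \(k\geq1\). Then there are a pointed group \((C,b)\) killing \(B\) and a homomorphism \(C^{\otimes k}\to A\) sending \(b^{\otimes k}\) to \(a\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have \(g_{f(a)}=g_a\circ f^\vee\). For (2), let \(g\colon\QQ^\vee\to\ZZ\) be the morphism in question. Since \(\QQ^\vee\otimes g\) is an equivalence, \(g\otimes X\) is null if and only if \(\QQ^\vee\otimes X\simeq0\). For (3), Proposition~\ref{compact}(2) factors \(g_a\) through \(g_b^{\otimes k}\) for some \((C,b)\) killing \(B\). Dualize and take \(H_0\).
\end{proof}

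\subsection{The support of an element}\label{ss:supp}

\begin{definition}
The \emph{support} of an element \(a\) of an abelian group \(A\) is
\[
\supp(a)=\bigl\{(p,j)\in\Omega\bigm|a\notin A[p^{\ell_j}]+p^{\ell_{j+1}}A\bigr\}.
\]
\end{definition}

Note that \(a\in A[p^\ell]+p^sA\) is equivalent to \(p^\ell a\in p^{\ell+s}A\). The next lemma extracts information from the points of the support.

\begin{lemma}\label{root}
Let \(i\geq0\) and \(k=2^{i+1}\). Suppose that a homomorphism \(C^{\otimes k}\to A\) sends \(b^{\otimes k}\) to \(a\). Then for every \((p,j)\in\supp(a)\), there is a homomorphism \(C\to\ZZ/p^{2^j}\) sending \(b\) to \(p^{\ell_{j-i}}\).
\end{lemma}

\begin{proof}
Put \(s=\ell_{j-i}\). If \(b\in C[p^{\ell_j}]+p^{s+1}C\), then expanding \(b^{\otimes k}\) gives \(a\in A[p^{\ell_j}]+p^{k(s+1)}A\). This is impossible, since \(k(s+1)\geq2^{j+1}>\ell_{j+1}\).

So \(p^{\ell_j}b\) is nonzero in \(C/p^nC\), where \(n=\ell_j+s+1\). As \(\ZZ/p^n\) is an injective cogenerator of its module category, there is \(\psi\colon C\to\ZZ/p^n\) with \(p^{\ell_j}\psi(b)\neq0\). Then \(\psi(b)\) divides \(p^s\). Multiply \(\psi\) by a suitable integer and reduce modulo \(p^{\ell_j+1}=p^{2^j}\).
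\end{proof}

The complementary lemma turns a run of points outside the support into a single divisibility statement. We put \(\ell_\infty=\infty\) and \(p^\infty=0\).

\begin{lemma}\label{gap}
Let \((A,a)\) be a pointed group, \(p\) a prime, and \(0\leq m<n\leq\infty\). Suppose that \((p,j)\notin\supp(a)\) whenever \(m\leq j<n\).
\begin{enumerate}
\item We have \(a^{\otimes2}=\tau+u\), where \(p^{\ell_m}\tau=0\) and \(u\) is divisible by \(p^r\) for every integer \(0\leq r\leq\ell_n\).
\item The composite
\[
(A^{\otimes4})^\vee\xrightarrow{\ g_{a^{\otimes4}}\ }\ZZ\xrightarrow{\ 1\ }p^{-\ell_m}\ZZ_p/p^{\ell_n}\ZZ_p
\]
is null.
\end{enumerate}
\end{lemma}

\begin{proof}
For \(m\leq j<n\), write \(a=\tau_j+u_j\) with \(p^{\ell_j}\tau_j=0\) and \(u_j\in p^{\ell_{j+1}}A\). When \(j+1<n\), the difference \(u_j-u_{j+1}\) is annihilated by \(p^{\ell_{j+1}}\), while \(u_j\) and \(u_{j+1}\) are both divisible by \(p^{\ell_{j+1}}\). Hence
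\[
u_j\otimes u_j-u_{j+1}\otimes u_{j+1}
=(u_j-u_{j+1})\otimes u_j+u_{j+1}\otimes(u_j-u_{j+1})=0.
\]
So \(u=u_j\otimes u_j\) is independent of \(j\). Taking \(j=m\) shows that \(p^{\ell_m}\) annihilates \(a^{\otimes2}-u\). This proves (1), and gives \(p^{\ell_m}a^{\otimes4}=p^{\ell_m}u\otimes u\).

If \(n<\infty\), the target in (2) is \(\ZZ/p^{\ell_m+\ell_n}\), with the element \(1\) corresponding to \(p^{\ell_m}\). By duality, the claim says that \(p^{\ell_m}a^{\otimes4}\) is divisible by \(p^{\ell_m+\ell_n}\), which holds.

If \(n=\infty\), the target is isomorphic to \(\ZZ_p\), the cofiber of \(\ZZ[1/p]^\vee\to\ZZ\). The claim says that the homomorphism \(\ZZ\to A^{\otimes4}\) given by \(p^{\ell_m}a^{\otimes4}\) extends over \(\ZZ[1/p]\). Write \(u=p^rx_r\) for each \(r\geq0\). The element \(px_{r+1}-x_r\) is annihilated by \(p^r\), so its tensor product with \(u\) vanishes. Thus the elements \(x_r\otimes u\) form a compatible system of \(p\)-power divisions of \(u\otimes u\), as required.
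\end{proof}

\section{The classification}\label{s:class}

In this section we prove Theorem~\ref{main}. In Section~\ref{ss:T}, we show that a pointed group killing \(B\) has its support in \(\cI(B)\). In Section~\ref{ss:res}, we prove a converse for fourth tensor powers, using an explicit resolution of \(\Zhat\). We put the two together in Section~\ref{ss:proof}.

\subsection{The objects \texorpdfstring{\(T_U\)}{T}}\label{ss:T}

For a function \(n\colon U\to\NN\), we write \(p^n\) for the diagonal multiplier with entry \(p^{n(p,j)}\) at \((p,j)\). Put
\[
y_i=p^{\ell_{j-i}},\qquad
C_U=\bigoplus_{(p,j)\in U}\ZZ/p^{2^j},\qquad
M_U=\prod_{(p,j)\in U}\ZZ/p^{2^j}\simeq\Sigma C_U^\vee.
\]
By \eqref{e:T},
\begin{equation}\label{e:colim}
T_U\simeq\varinjlim\bigl(M_U\xrightarrow{y_0/y_1}M_U\xrightarrow{y_1/y_2}\cdots\bigr).
\end{equation}
Since \(\ell_m\geq2\ell_{m-1}\) for all \(m\), the multiplier \(y_i/y_{i+1}\) is a multiple of \(y_{i+1}\). Since \(C_U\otimes\QQ=0\), both \(M_U\) and \(T_U\) are \(\Zhat\)-modules. For a singleton we have \(T_{\{(p,j)\}}\simeq\ZZ/p^{2^j}\).

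\begin{lemma}\label{ideal}
For every \(X\), the collection \(\cI(X)\) is an invariant ideal. If \(U\in\cI(X)\) and \(n(p,j)\leq r2^j\) for some constant \(r\in\NN\), then \(X\otimes(N_U/p^nN_U)\simeq0\).
\end{lemma}

\begin{proof}
We have \(U\in\cI(X)\) if and only if \(p^{2^j}\) acts invertibly on \(X\otimes N_U\). The multipliers commute, so every divisor of a power of \(p^{2^j}\) then acts invertibly. This gives the second claim.

The construction \(U\mapsto T_U\) takes finite disjoint unions to sums, so \(\cI(X)\) is an ideal. Reindexing by \(\sigma\) identifies \(N_{\sigma U}\) with \(N_U\), and the multiplier defining \(T_{\sigma U}\) with the square of the one defining \(T_U\). This gives invariance.
\end{proof}

\begin{lemma}\label{lower}
Let \(U\subset\Omega\). Suppose that for every \(i\) there are a pointed group \((A,a)\) killing \(X\) and a homomorphism \(A\to\prod_{(p,j)\in U}\ZZ/p^{2^j}\) sending \(a\) to \(y_i\). Then \(U\in\cI(X)\).
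\end{lemma}

\begin{proof}
The product ring acts on \(C_U\). Thus multiplication by \(y_i\) on \(C_U\) factors as
\[
C_U\xrightarrow{\ \mathrm{id}\otimes a\ }C_U\Ltimes A\to C_U\otimes A\to C_U.
\]
Dually, multiplication by \(y_i\) on \(M_U\) factors through \(M_U\otimes g_a\). So all transition maps in \eqref{e:colim} become null after tensoring with \(X\).
\end{proof}

\begin{proposition}\label{support}
If \((A,a)\) kills an idempotent algebra \(B\), then \(\supp(a)\in\cI(B)\).
\end{proposition}

\begin{proof}
For each \(i\), apply Lemma~\ref{rules}(3) with \(k=2^{i+1}\), and then Lemma~\ref{root}. This verifies the hypothesis of Lemma~\ref{lower} for \(U=\supp(a)\).
\end{proof}

\subsection{A resolution of \texorpdfstring{\(\Zhat\)}{the profinite integers}}\label{ss:res}

For \(i,j\geq0\), put
\[
n_j=\ell_j+\ell_{j+1},\qquad
s_i(j)=n_j-\ell_{j-i},\qquad
t_i(j)=\ell_{j-i}.
\]
Also put \(s_i(-1)=0\) and \(t_i(\infty)=\infty\). Both \(s_i\) and \(t_i\) are nondecreasing in \(j\); for \(s_i\) this follows from \(\ell_{j+1}\leq s_i(j)\leq\ell_{j+2}\).

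Fix \(U\subset\Omega\). For each prime \(p\), form the list
\[
-1=j_0<j_1<j_2<\cdots,
\]
where \(j_1,j_2,\dots\) are the numbers \(j\) with \((p,j)\in U\). If there are only finitely many, end the list with \(\infty\). A \emph{gap} of \(U\) is a triple \((p,j,j')\) with \(j<j'\) consecutive in the list for \(p\). It is \emph{empty} if \(j'=j+1\). Consider the profinite groups
\[
E_i=\prod_{\text{gaps }(p,j,j')}p^{-s_i(j)}\ZZ_p/p^{t_i(j')}\ZZ_p,
\qquad
F_i=\prod_{(p,j)\in U}p^{-s_i(j)}\ZZ_p/p^{t_i(j)}\ZZ_p.
\]
As \(i\) grows, \(s_i\) does not decrease and \(t_i\) does not increase. So the identity maps of the fields \(\QQ_p\) induce transition maps \(E_i\to E_{i+1}\) and \(F_i\to F_{i+1}\).

\begin{lemma}\label{exact}
There are exact sequences of solid abelian groups
\[
0\to\Zhat\to E_i\to F_i\to0,
\]
compatible with the transition maps. The first map is the diagonal. The second takes, at \((p,j)\in U\), the difference of the entries at the two gaps adjacent to \(j\).
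\end{lemma}

\begin{proof}
An exact sequence of profinite groups is exact as a sequence of condensed groups, and we may treat each prime separately. Index the gaps \((p,j_\nu,j_{\nu+1})\) by \(\nu\). Consider the map \((x_\nu)_{\nu\geq0}\mapsto(z_\nu)_{\nu\geq1}\) with \(z_\nu=x_\nu-x_{\nu-1}\), where \(\nu\) ranges over the indices with \(j_\nu<\infty\).

On numerators, it is a map
\[
\prod_{\nu\geq0}p^{-s_i(j_\nu)}\ZZ_p\to\prod_{\nu\geq1}p^{-s_i(j_\nu)}\ZZ_p.
\]
It is surjective, by taking partial sums. Its kernel is the group \(\ZZ_p\) of constant sequences.

On denominators, it is a map
\[
\prod_{\nu\geq0}p^{t_i(j_{\nu+1})}\ZZ_p\to\prod_{\nu\geq1}p^{t_i(j_\nu)}\ZZ_p.
\]
Either the list is infinite and \(t_i(j_\nu)\to\infty\), or it is finite and the last factor on the left is zero. In both cases the map is bijective, with inverse \(x_\nu=-\sum_{\mu>\nu}z_\mu\). Now apply the snake lemma.
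\end{proof}

Write \(E_i=G_i\times H_i\), where \(G_i\) is the product over the nonempty gaps and \(H_i\) is the product over the empty ones. Put
\[
G_U=\varinjlim_iG_i,
\]
with the diagonal map \(\ZZ\to\Zhat\to G_U\).

\begin{proposition}\label{upper}
\leavevmode
\begin{enumerate}
\item If \(X\) is a \(\Zhat\)-module and \(U\in\cI(X)\), then \(X\to X\otimes G_U\) is an equivalence.
\item If \((A,a)\) is a pointed group with \(\supp(a)\subset U\), then the composite of \(g_{a^{\otimes4}}\) with \(\ZZ\to G_U\) is null.
\end{enumerate}
In particular, \((A^{\otimes4},a^{\otimes4})\) kills every \(\Zhat\)-module \(X\) with \(\supp(a)\in\cI(X)\).
\end{proposition}

\begin{proof}
We prove (1). Multiplying each entry by \(p^{n_j}\) identifies \(F_i\) with \(y_i\prod_U\ZZ/y_ip^{n_j}\prod_U\ZZ\). Hence
\begin{equation}\label{e:F}
\varinjlim F_i\simeq N_U/p^{n_j}N_U.
\end{equation}
An empty gap \((p,-1,0)\) contributes zero to \(H_i\). The other empty gaps are indexed by \(U'=U\cap\sigma^{-1}U\). Since \(t_i(j+1)=t_{i-1}(j)\) for \(i\geq1\), the same rescaling gives
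\[
\varinjlim H_i\simeq N_{U'}/p^{n_j}N_{U'}.
\]
As \(n_j\leq3\cdot2^j\), both colimits vanish after tensoring with \(X\), by Lemma~\ref{ideal}. Lemma~\ref{exact} now shows that \(X\simeq X\otimes\Zhat\to X\otimes G_U\) is an equivalence.

We prove (2). It suffices to show that the composite to each factor of \(G_0\) is null. The factor at a nonempty gap \((p,j,j')\) is \(p^{-\ell_{j+1}}\ZZ_p/p^{\ell_{j'}}\ZZ_p\). So the claim is Lemma~\ref{gap}(2) with \(m=j+1\) and \(n=j'\).

For the last assertion, take \(U=\supp(a)\). By (2), the composite of \(g_{a^{\otimes4}}\otimes X\) with the equivalence in (1) is null.
\end{proof}

\subsection{Proof of the classification}\label{ss:proof}

We first recover \(B\) from \(\cI(B)\). An infinite tensor product of objects under \(\ZZ\) means the filtered colimit of the finite tensor products.

\begin{proposition}\label{formula}
For an idempotent \(\Zhat\)-algebra \(B\), there is an equivalence under \(\ZZ\)
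\[
B\simeq\bigotimes_{(U,r)\in\cI(B)\times\NN}G_U.
\]
In particular, \(B\) is connective. The \(B\)-modules are exactly the \(\Zhat\)-modules \(X\) with \(\cI(B)\subset\cI(X)\).
\end{proposition}

\begin{proof}
Let \(R\) be the right-hand side. Let \(g\colon c\to\ZZ\) be a morphism from a compact object that kills \(B\). By Lemma~\ref{rules}(3), it factors through \(g_{b^{\otimes4}}\) for some pointed group \((C,b)\) killing \(B\). By Proposition~\ref{support}, the set \(U=\supp(b)\) lies in \(\cI(B)\). By Proposition~\ref{upper}(2), the composite \(c\to\ZZ\to G_U\) is null.

Each finite stage \(R_\lambda\) of \(R\) omits some copy of \(G_U\), so \(c\otimes R_\lambda\to R\) is null. Thus \(R\) is a \(B\)-module, by Proposition~\ref{compact}(1).

By Proposition~\ref{upper}(1), the map \(X\to X\otimes R\) is an equivalence for every \(\Zhat\)-module \(X\) with \(\cI(B)\subset\cI(X)\). Taking \(X=B\) gives \(B\simeq B\otimes R\simeq R\). It follows that every such \(X\) is a \(B\)-module. The converse is clear.
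\end{proof}

\begin{proposition}\label{realize}
Every invariant ideal \(\cI\) equals \(\cI(B)\) for some idempotent \(\Zhat\)-algebra \(B\).
\end{proposition}

\begin{proof}
Let \(\cD\) be the stable subcategory of \(\Zhat\)-modules \(X\) with \(\cI\subset\cI(X)\). Let \(\cG\) consist of the morphisms attached to \((\QQ,1)\) and to all \((A^{\otimes4},a^{\otimes4})\) with \(\supp(a)\in\cI\).

We first show that \(\cD=\Null(\cG)\). The inclusion \(\cD\subset\Null(\cG)\) follows from Lemma~\ref{rules}(2) and Proposition~\ref{upper}. Conversely, let \(X\in\Null(\cG)\). It is a \(\Zhat\)-module. Fix \(U\in\cI\) and \(i\geq0\), and consider the element \(a=y_{i+2}\) of the abstract ring \(\Pi=\prod_{(p,j)\in U}\ZZ/p^{2^j}\).

Whether \(a\) lies in \(\Pi[p^{\ell_m}]+p^{\ell_{m+1}}\Pi\) can be checked entry by entry. The condition holds at entries over primes other than \(p\). At \((p,j)\) it holds if \(j<m\), and also if \(j-i-2>m\). Therefore
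\[
\supp(a)\subset\bigcup_{r=0}^{i+2}\sigma^{-r}U\in\cI.
\]
Choose a countable subgroup \(A\subset\Pi\) that contains \(a\) and witnesses each of the countably many conditions \((p,m)\notin\supp(a)\). Then \((A^{\otimes4},a^{\otimes4})\) kills \(X\). Since \(y_{i+2}^4\) divides \(y_i\), there is a homomorphism \(A^{\otimes4}\to\Pi\) sending \(a^{\otimes4}\) to \(y_i\). Lemma~\ref{lower} gives \(U\in\cI(X)\). So \(X\in\cD\).

By Proposition~\ref{exist}, \(\cD\) is the category of modules over an idempotent algebra \(B\). It is a \(\Zhat\)-algebra, and \(\cI\subset\cI(B)\). To prove equality, let \(U\notin\cI\). It suffices to find \(X\in\cD\) with \(X\otimes T_U\not\simeq0\).

The sets \(W=U\setminus V\) with \(V\in\cI\) are nonempty and are directed under reverse inclusion. Let
\[
X=\varinjlim_WT_W,
\]
with the projections as transition maps. This is a \(\Zhat\)-module.

We check that \(X\otimes T_V\simeq0\) for \(V\in\cI\). This object is the filtered colimit of \(M_W\otimes M_V\) over the pairs \((W,i)\), where the step from \(i\) to \(i+1\) is a multiple of \(y_{i+1}\otimes y_{i+1}\). Given \((W,i)\), invariance lets us choose \(W'\subset W\) in our system such that \(|j-m|\geq i+2\) whenever \((p,j)\in W'\) and \((p,m)\in V\). Up to shift, \(M_{W'}\otimes M_V\) is the dual of
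\[
\bigoplus_{(p,j)\in W',\ (p,m)\in V}\ZZ/p^{2^j}\Ltimes\ZZ/p^{2^m}.
\]
On each summand, \(y_{i+1}\otimes y_{i+1}\) acts as a power of \(p\) with exponent at least
\[
\ell_{\max(j,m)-i-1}\geq\ell_{\min(j,m)+1}\geq2^{\min(j,m)},
\]
so it acts as the null map. Thus the transition map from \((W,i)\) to \((W',i+1)\) is null, and the colimit vanishes. Hence \(X\in\cD\).

Finally, multiplication by \(y_i\) on the \(i\)th term of \eqref{e:colim} defines a map \(T_W\to M_W\). Using the ring structures, we get
\[
X\otimes T_U\to\varinjlim_WM_W.
\]
The element \(1\otimes1\) at the stage \(i=1\) maps to \(y_1^2\). Every entry of \(y_1^2\) is nonzero, because \(2\ell_{j-1}<2^j\). Since every \(W\) is nonempty and \(\ZZ\) is compact, \(y_1^2\) is nonzero in the colimit. So \(X\otimes T_U\not\simeq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{formula} and~\ref{realize} give the statements about idempotent \(\Zhat\)-algebras.

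Let \(B\) be an idempotent algebra that is not a \(\Zhat\)-algebra. If a pointed group \((A,a)\) kills \(B\), then \(a\) is torsion. Otherwise some homomorphism \(A\to\QQ\) would send \(a\) to \(1\), contradicting Lemma~\ref{rules}(1) and~(2).

Let \(S\) be the set of primes that are invertible in \(B\), so that \(B\) is a \(\ZZ[S^{-1}]\)-algebra. Let \((A,a)\) kill \(B\). By Lemma~\ref{rules}(3), \(a\) is the image of \(b^{\otimes4}\) for some \((C,b)\) killing \(B\), and \(b\) is torsion.

Let \(p\notin S\). Then no singleton \(\{(p,j)\}\) lies in \(\cI(B)\). By Proposition~\ref{support}, \(\supp(b)\) has no point over \(p\). By Lemma~\ref{gap}(1) with \(m=0\) and \(n=\infty\), the element \(b^{\otimes2}\) is divisible by every power of \(p\). Since \(b\) is torsion, the order of \(b^{\otimes4}\) is prime to \(p\).

So the order of \(a\) is a product of primes in \(S\), and \((A,a)\) kills \(\ZZ[S^{-1}]\). By Proposition~\ref{compact}(1), \(\ZZ[S^{-1}]\) is a \(B\)-module. Hence \(B\simeq\ZZ[S^{-1}]\).

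No \(\ZZ[S^{-1}]\) is a \(\Zhat\)-module. Indeed, if \((\QQ,1)\) killed it, compactness of \(\QQ^\vee\) would make \(1\in\QQ\) a torsion element. So the two kinds are disjoint, and no algebra of the second kind maps to one of the first.

An idempotent \(\Zhat\)-algebra \(B\) is a \(\ZZ[S^{-1}]\)-algebra if and only if \(\{(p,0)\}\in\cI(B)\) for all \(p\in S\). This says that the invariant open set attached to \(\cI(B)\) contains \(S\times\NN\). Thus the poset of all idempotent algebras is the stated topology.
\end{proof}

\section{Local fields}\label{s:local}

We deduce Theorem~\ref{padic} and Corollary~\ref{higson} in Section~\ref{ss:padic}. In Section~\ref{ss:liq}, we prove Theorem~\ref{liquid} by a direct construction, which uses only Section~\ref{s:idem}.

\subsection{The \texorpdfstring{\(p\)}{p}-adic numbers}\label{ss:padic}

The categories \(\D(\ZZ_{p,\sol})\) and \(\D(\QQ_{p,\sol})\) are the module categories over the idempotent \(\Zhat\)-algebras \(\ZZ_p\) and \(\QQ_p\).

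Recall from \cite[Lecture VIII]{Complex} that nuclear objects are closed under colimits, shifts and tensor products, and include the sequential colimits of trace-class maps. Multiplication by a null sequence \((z_n)\) on \(P=\prod_\NN\ZZ_p\) is trace class over \(\ZZ_p\). To see this, apply the map \(P\to\ihom(P,\ZZ_p)\), \(e_n\mapsto z_ne_n^*\), to one factor of the diagonal element of \(P\otimes P\).

\begin{proof}[Proof of Theorem~\ref{padic}]
If \(U\) has no point over \(p\), then \(M_U\otimes\ZZ_p\simeq0\) by duality. Otherwise \(T_U\) has a retract \(\ZZ/p^{2^j}\). So \(\cI(\ZZ_p)\) consists of the sets with no point over \(p\). The invariant ideals containing \(\cI(\ZZ_p)\) correspond to the invariant ideals of subsets of \(\NN\). This gives the first isomorphism.

An idempotent \(\ZZ_p\)-algebra inverts \(p\) if and only if its ideal contains \(\{0\}\), or equivalently all finite subsets of \(\NN\). This gives the second isomorphism.

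For \(W\subset\{p\}\times\NN\), the object \(N_W\otimes\ZZ_p\) is the colimit of \(\prod_W\ZZ_p\) along the multipliers \(y_i/y_{i+1}\). These are null sequences when \(W\) is infinite, so \(N_W\otimes\ZZ_p\) is nuclear. By \eqref{e:F}, the object \((\varinjlim F_i)\otimes\ZZ_p\) is then nuclear for every \(U\). By Lemma~\ref{exact}, \(G_U\otimes\ZZ_p\) is a retract of an extension of this object by \(\ZZ_p\), so it is nuclear too. Proposition~\ref{formula} now shows that every idempotent \(\ZZ_p\)-algebra is nuclear. The case of \(\QQ_p\) follows by base change.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{higson}]
By the adjunction of~\cite{Aoki}, the functors in question are classified by the locale maps \(\Sm(\D(\QQ_{p,\sol}))\to K\). Since \(K\) is Hausdorff, Theorem~\ref{padic} identifies these with the \(\sigma\)-invariant continuous maps \(\beta\NN\setminus\NN\to K\). The invariant subalgebra of \(C(\beta\NN\setminus\NN)=\ell^\infty/c_0\) is \(C(\nu\NN)\) by definition. We conclude by Gelfand duality.
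\end{proof}

\subsection{Liquid vector spaces}\label{ss:liq}

We use two facts from \cite[Lecture VI]{Analytic} and \cite[Lectures II--IV]{Complex}.
\begin{itemize}
\item The derived \(\infty\)-category of \(\alpha\)-liquid \(K\)-vector spaces is a full subcategory of that of condensed \(K\)-modules. It is closed under limits and colimits, and the inclusion has a symmetric monoidal left adjoint \(L\).
\item Smith spaces are liquid. An example is the span of a product of closed discs in \(K^\NN\), taken as the union of the multiples of that compact set.
\end{itemize}

Let \(W\) be an infinite set of positive integers, and let \(W_+=W\cup\{\infty\}\) be its one-point compactification. Let \(V_W=K[W_+]/K[\infty]\). This is a flat condensed \(K\)-module, and maps \(V_W\to X\) are the elements of \(X(W_+)\) that vanish at \(\infty\).

A continuous function \(f\colon W_+\to K\) vanishing at \(\infty\) defines an endomorphism \(f\) of \(V_W\) and a functional \(\langle f\rangle\colon V_W\to K\). The diagonal of \(W_+\) defines \(\Delta\colon V_W\to V_W\otimes_KV_W\). These satisfy
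\[
(f\otimes1)\Delta=\Delta f=(1\otimes f)\Delta,
\qquad
(\langle f\rangle\otimes\langle f'\rangle)\Delta=\langle ff'\rangle.
\]
For \(i\geq0\), put \(f_i(m)=2^{-2^{m^2-i}}\), so that \(f_i=f_{i+1}^2\). Define
\[
c_W=\fib(f_0\colon V_W\to V_W),
\qquad
g_{W,i}\colon c_W\to V_W\xrightarrow{\langle f_i\rangle}K.
\]
The maps \(\Delta\) in degree \(0\) and \((\Delta,\Delta)\) in degree \(-1\) form a chain map \(\delta\colon c_W\to c_W\otimes_Kc_W\), and
\begin{equation}\label{e:square}
g_{W,i}=(g_{W,i+1}\otimes g_{W,i+1})\circ\delta.
\end{equation}

We next construct test rings. For \(k\geq1\), consider the compact subsets of \(K^W\)
\[
Y_k=\bigl\{x\bigm||x_n|\leq k\,2^{k2^{n^2-n}}\text{ for all }n\bigr\},
\qquad
Z_k=\bigl\{x\bigm||x_n|\leq k\,2^{-2^{n^2+n}/k}\text{ for all }n\bigr\}.
\]
The condensed set \(Y=\bigcup_kY_k\) is a subalgebra of \(K^W\). Since \(2^{n^2+n}/2^{n^2-n}\to\infty\), the condensed set \(Z=\bigcup_kZ_k\) is an ideal of \(Y\). Both are filtered unions of Smith spaces. So \(R_W=Y/Z\) is a liquid \(K\)-algebra.

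\begin{lemma}\label{test}
\leavevmode
\begin{enumerate}
\item If \(W'\) is infinite and \(W\cap W'\) is finite, then \(Lg_{W',i}\) kills \(R_W\) for all \(i\).
\item The morphism \(Lg_{W,1}\) does not kill \(R_W\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{kill}(2) and adjunction, \(Lg_{W',i}\) kills \(R_W\) if and only if \(f_i=f_0\lambda\) for some \(\lambda\in R_W(W'_+)\) vanishing at \(\infty\).

For (1), define \(\lambda\colon W'_+\to K^W\) by
\[
\lambda(m)_n=
\begin{cases}
f_i(m)/f_0(m)&\text{if }m<n,\\
0&\text{otherwise.}
\end{cases}
\]
This map is continuous. It takes values in \(Y_1\), since \(m<n\) implies \(m^2\leq n^2-n\). The \(n\)th entry of \(f_i(m)-f_0(m)\lambda(m)\) is \(f_i(m)\) for \(m\geq n\), and zero otherwise. If \(n\notin W'\), then \(m\geq n\) forces \(m^2\geq n^2+n\), so this entry is at most \(2^{-2^{n^2+n}/2^i}\). For the finitely many remaining \(n\), it is at most \(1\). Hence \(f_i-f_0\lambda\) takes values in \(Z_k\) for large \(k\).

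For (2), suppose that \(f_1=f_0\lambda\) in \(R_W(W_+)\). After pulling back along a surjection from a profinite set, \(\lambda\) lifts to a map \(\widetilde\lambda\) into some \(Y_k\). Enlarging \(k\), we may assume that \(f_1-f_0\widetilde\lambda\) maps into \(Z_k\). Evaluate at a point over \(n\in W\) and take the \(n\)th entry. We obtain
\[
2^{-2^{n^2-1}}\leq k\,2^{k2^{n^2-n}-2^{n^2}}+k\,2^{-2^{n^2+n}/k}.
\]
This is false for large \(n\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liquid}]
Choose a family \(\mathcal{F}\) of \(2^{\aleph_0}\) infinite sets of positive integers with pairwise finite intersections. For \(\mathcal{E}\subset\mathcal{F}\), let
\[
\cG_{\mathcal{E}}=\{Lg_{W,i}\mid W\in\mathcal{E},\ i\geq0\}.
\]
By \eqref{e:square} and Lemma~\ref{kill}(3), \(\Null(\cG_{\mathcal{E}})\) is closed under extensions. By Proposition~\ref{exist}, it is the module category of an idempotent algebra \(B_{\mathcal{E}}\). For \(W\in\mathcal{F}\), Lemma~\ref{test} shows that \(R_W\) is a \(B_{\mathcal{E}}\)-module if and only if \(W\notin\mathcal{E}\). So the algebras \(B_{\mathcal{E}}\) are pairwise distinct.
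\end{proof}

\end{document}
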